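# A short proof that groups of order $p^3$ are mixed Tate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pădurariu proved that the classifying space of a group of order $p^3$ has a mixed Tate motive. We give a short proof, uniform in the prime and in the non-abelian group, by comparing two projective bundles over the same base. The argument extends to all $p$-groups with an abelian subgroup of index $p$, and so to all groups of order $p^4$.

## 1. Introduction

Let $k$ be a field and $R$ a commutative ring in which the exponential characteristic of $k$ is invertible. An object of Voevodsky's category $\mathrm{DM}(k;R)$ is *mixed Tate* if it lies in the smallest triangulated subcategory that contains all $R(j)$ and is closed under direct sums. This subcategory is also closed under direct summands. A finite group $G$ has two associated motives, $M(BG)$ and $M^c(BG)$ [To, §8].

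**Theorem A** (Pădurariu [Pa]). *Let $p$ be a prime and $G$ a group of order $p^3$. Suppose that $\operatorname{char}k\ne p$ and that $k$ contains a primitive $p^3$-th root of unity. Then $M^c(BG)$ and $M(BG)$ are mixed Tate.*

### Previous work

Totaro [To, §9] proved the mixed Tate property, over suitable fields, for abelian groups, finite subgroups of $GL_2$, symmetric groups and many wreath products. He also showed that it fails for some groups of order $p^5$ when $p$ is odd.

The only earlier proof of Theorem A that I know is Pădurariu's. It treats $p=2$ separately. For odd $p$, it uses an inductive criterion of Totaro to reduce to a singular quotient variety $V/G$. It then computes rings of invariants for each of the two non-abelian groups, using Reiner's theorem on $\mathbb Z[\mathbb Z/p]$-lattices and a computation of Chu and Kang [CK]. Finally it analyses cyclic quotients of tori by a stratification and non-linear changes of variables. The passage from $M^c(BG)$ to $M(BG)$ is a separate theorem, proved there in characteristic zero.

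Pădurariu also treats some groups of order $p^4$ and asks whether all of them are mixed Tate.

### What is new

The main contribution is the proof of Theorem A in §3. It uses no rings of invariants, no integral representation theory, no induction over subgroups and no list of the groups of order $p^3$.

The idea is as follows. The group $\Gamma=\mathbb G_m^p\rtimes\mathbb Z/p$ acts linearly on $\mathbb P^{p-1}$ in two ways, with weights $t_i$ or with weights $t_i/t_{i-1}$. In both actions, all stabilizers outside the open orbit are diagonal. On the open orbit, the stabilizer is $\mathbb G_m\times\mathbb Z/p$ for the first action and $\mathbb G_m\cdot G$ for the second. So the mixed Tate property passes from $\mathbb G_m\times\mathbb Z/p$ to $\Gamma$, and from $\Gamma$ to $G$.

In §4, which is not needed for Theorem A, the same argument gives a stronger result.

**Theorem B.** *Let $G$ be a finite $p$-group of exponent $e$ with an abelian subgroup of index $p$, for example any group of order $p^3$ or $p^4$. Suppose that $\operatorname{char}k\neq p$ and that $k$ contains a primitive $e$-th root of unity. Then $M^c(BG)$ and $M(BG)$ are mixed Tate, and $\{BG\}=1$ in Ekedahl's Grothendieck ring of stacks over $k$.*

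To my knowledge Theorem B is new. It answers Pădurariu's question for order $p^4$. It also strengthens Scavia's theorem [Sc, Cor. 1.2] that groups of order $p^3$ have trivial Ekedahl invariants, which Martino had conjectured for Heisenberg groups.

### Credit for the method

Cutting a representation into orbits is Vezzosi's stratification method [Ve]. Vistoli [Vi] applied it to the standard representation of $\Gamma$ in computing Chow rings. The step added here is to twist that representation by an endomorphism of the torus. Martino and Scavia [MS] use isogenies of permutation tori in a related way to compute classes in the Grothendieck ring of stacks.

## 2. Standard facts

Schemes are separated and of finite type over $k$. Subgroups, kernels and stabilizers are scheme-theoretic. Call a scheme $X$ *Tate* if $M^c(X)$ is mixed Tate. We use the basic properties of $M^c$, for which see [Vo] and [To, §5].

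**(F1)** *Let $Y\subset X$ be closed. If two of $Y$, $X$, $X\setminus Y$ are Tate, so is the third.*

This follows from the localization triangle $M^c(Y)\to M^c(X)\to M^c(X\setminus Y)$.

**(F2)** *Let $\mathcal V$ be a vector bundle of rank $r\geq1$ on a smooth scheme $X$. If one of $X$, $\mathcal V$, $\mathbb P(\mathcal V)$ is Tate, then all three are.*

Indeed, $M^c(\mathcal V)\cong M^c(X)(r)[2r]$ and $M^c(\mathbb P(\mathcal V))\cong\bigoplus_{i=0}^{r-1}M^c(X)(i)[2i]$.

**(F3)** *A torsor under a split torus over a smooth Tate scheme is Tate.*

Such a torsor is a tower of $\mathbb G_m$-torsors, and a $\mathbb G_m$-torsor is a line bundle minus its zero section. Apply (F1) and (F2).

For $N\ge n$, let $E=E_N$ be the variety of $N\times n$ matrices of rank $n$, with its free right action of $GL_n$. For a closed subgroup $H\subset GL_n$, the quotient $E/H$ is a homogeneous space of $GL_N$, hence a smooth quasi-projective variety. Call $H$ **good** if $E_N/H$ is Tate for all $N\ge n$. Conjugation by $GL_n(k)$ preserves goodness.

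For finite $G\subset GL_n$, the varieties $E_N/G$ are the usual approximations to $BG$. The definitions in [To, §8], which do not depend on the choice of approximations, read
$$M(BG)=\operatorname{hocolim}_N M(E_N/G),\qquad M^c(BG)=\operatorname{holim}_N M^c(E_N/G)(-nN)[-2nN].$$

**(F4)** *If a finite group $G\subset GL_n(k)$ is good, then $M(BG)$ and $M^c(BG)$ are mixed Tate.*

For $M(BG)$, note that $M(E_N/G)$ is the dual of $M^c(E_N/G)$ up to twist and shift. The dual of a geometric mixed Tate motive is mixed Tate, and so is a homotopy colimit of mixed Tate motives.

For $M^c(BG)$, take $N=n$ and use Totaro's general criterion [To, Cor. 8.13]: $M^c(BG)$ is mixed Tate if and only if $M^c(GL_n/G)$ is. This step is formal, and the appendix also proves it directly.

## 3. Proof of Theorem A

**Lemma 1.**

(a) *Every closed subgroup $D$ of the diagonal torus $T\subset GL_n$ is good.*

(b) *Let $G\subset GL_n(k)$ be finite, and let $S\subset GL_n$ be a split torus centralizing $G$. If $GS$ is good, then so is $G$.*

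*Proof.* (a) Let $X_i$ be the variety of $i$-tuples $(L_1,\dots,L_i)$ of linearly independent lines in $k^N$. Then $X_1=\mathbb P^{N-1}$, and $X_{i+1}$ is the complement of the projective subbundle $\mathbb P(L_1\oplus\dots\oplus L_i)$ in $X_i\times\mathbb P^{N-1}$. By (F1) and (F2), $E/T=X_n$ is Tate. The map $E/D\to E/T$ is a torsor under the split torus $T/D$, so (F3) applies.

(b) The map $E/G\to E/GS$ is a torsor under the split torus $S/(S\cap G)$, so (F3) applies. ∎

Now take $n=p$ and fix a primitive $p$-th root of unity $\zeta\in k$. Index the standard basis $v_i$ of $k^p$ by $i\in\mathbb Z/p$. Let $T$ be the diagonal torus, $S\subset T$ the group of scalars, and $\tau$ the matrix $v_i\mapsto v_{i+1}$. Put
$$C=\langle\tau\rangle,\qquad \Gamma=T\rtimes C\subset GL_p .$$

**Lemma 2.** *Let $\varphi:T\to T$ be a $C$-equivariant homomorphism such that the composite $T\xrightarrow{\varphi}T\to T/S$ is surjective. Then the subgroup $H_\varphi=\varphi^{-1}(S)\rtimes C$ is good if and only if $\Gamma$ is good.*

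*Proof.* Let $\Gamma$ act on $\mathbb P^{p-1}$ through the linear representation $t\tau^j\mapsto\varphi(t)\tau^j$. Then
$$P=(E\times\mathbb P^{p-1})/\Gamma$$
is the projectivization of a vector bundle on $E/\Gamma$.

For nonempty $J\subset\mathbb Z/p$, let $O_J\subset\mathbb P^{p-1}$ be the locus where the nonzero coordinates are exactly those indexed by $J$. By the surjectivity hypothesis, $O_J$ is the $T$-orbit of $x_J=[\sum_{i\in J}v_i]$. Also $\tau O_J=O_{J+1}$. There are two cases.

* If $J=\mathbb Z/p$, then $O_J$ is open, and the stabilizer of $x_J=[1:\dots:1]$ in $\Gamma$ is $H_\varphi$.
* If $J\neq\mathbb Z/p$, then no nonzero translation preserves $J$, because $p$ is prime. So the stabilizer $D_J$ of $x_J$ in $\Gamma$ lies in $T$.

The decomposition of $\mathbb P^{p-1}$ into $\Gamma$-orbits therefore gives a stratification
$$P=E/H_\varphi\ \sqcup\ \bigsqcup_J E/D_J, \tag{1}$$
where $J$ runs over the nonempty proper subsets of $\mathbb Z/p$ up to translation.

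Each $E/D_J$ is Tate by Lemma 1(a). Adding these strata in order of increasing $|J|$ and using (F1), we see that the closed complement of $E/H_\varphi$ in $P$ is Tate. Hence, by (F1) and (F2),
$$E/H_\varphi\text{ is Tate}\iff P\text{ is Tate}\iff E/\Gamma\text{ is Tate}.\qquad∎$$

*Proof of Theorem A.* By (F4), it suffices to realize $G$ as a good subgroup of some $GL_n$. If $G$ is abelian, it embeds in a diagonal torus over $k$, and Lemma 1(a) applies. So assume that $G$ is non-abelian.

**Step 1: take $\varphi=\mathrm{id}$.** Then $H_\varphi=S\times C$. Since $\zeta\in k$, the matrix $\tau$ is diagonalizable over $k$, so $S\times C$ is conjugate to a subgroup of $T$. By Lemmas 1(a) and 2, $\Gamma$ is good.

**Step 2: take $\varphi(t)=t\tau t^{-1}\tau^{-1}=\operatorname{diag}(t_i/t_{i-1})$.** Then $\varphi(t)$ is the scalar $\lambda$ exactly when $\lambda^p=1$ and $t_i=t_0\lambda^i$ for all $i$. Thus
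$$\varphi^{-1}(S)=S\times\langle\delta\rangle,\qquad\text{where }\ \delta=\operatorname{diag}(1,\zeta,\dots,\zeta^{p-1}),\quad \delta\tau\delta^{-1}\tau^{-1}=\zeta .$$
This group has dimension one, so the composite $T\xrightarrow{\varphi} T\to T/S$ is surjective. By Step 1 and Lemma 2, the group $H_\varphi=S\cdot\langle\delta,\tau\rangle$ is good.

**Step 3: identify this group with $GS$.** A non-abelian group cannot be cyclic modulo its centre. So the centre of $G$ has order $p$, with quotient $(\mathbb Z/p)^2$. Choose non-commuting $a,b\in G$. They generate $G$, their commutator $c$ generates the centre, and for some integers $r,s$ we have
$$aba^{-1}b^{-1}=c,\qquad c\text{ central},\qquad c^p=1,\qquad a^p=c^r,\qquad b^p=c^s .$$
These relations present $G$, because they reduce every word to the form $a^ib^jc^l$ with $0\le i,j,l<p$.

Choose $\omega\in k$ with $\omega^p=\zeta$. The assignment
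$$a\mapsto\omega^r\delta,\qquad b\mapsto\omega^s\tau,\qquad c\mapsto\zeta$$
respects the relations, so it defines a homomorphism $G\to GL_p(k)$. This is injective on the centre. It is therefore injective, since every nontrivial normal subgroup of a $p$-group meets the centre nontrivially.

Now $GS=S\cdot\langle\delta,\tau\rangle$ is good by Step 2, so $G$ is good by Lemma 1(b). ∎

## 4. Proof of Theorem B

We first recall why groups of order $p^3$ and $p^4$ satisfy the hypothesis. For order $p^3$, take any subgroup of order $p^2$. For order $p^4$, take a normal subgroup $K$ of order $p^2$. Its centralizer has index at most $p$, because $p^2\nmid|\operatorname{Aut}K|$. Any subgroup of order $p^3$ between $K$ and its centralizer is abelian.

### 4.1. Lemma 2 with several blocks

Let $n=pm$. Consider the block-diagonal tori $S^m\subset T^m\subset GL_n$, let $\tau$ act in all $m$ blocks at once, and put $\Gamma_m=T^m\rtimes C$. Call a $C$-equivariant endomorphism $\varphi$ of $T^m$ *admissible* if $T^m\xrightarrow{\varphi} T^m\to T^m/S^m$ is surjective. Put $H_\varphi=\varphi^{-1}(S^m)\rtimes C$.

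For admissible $\varphi$, let $\Gamma_m$ act on $(\mathbb P^{p-1})^m$ through $t\tau^j\mapsto\varphi(t)\tau^j$. Then $P=(E\times(\mathbb P^{p-1})^m)/\Gamma_m$ is a tower of $m$ projective bundles over $E/\Gamma_m$.

The $T^m$-orbits are the products $O_J=O_{J_1}\times\dots\times O_{J_m}$. A nonzero translation fixes the tuple $J$ only if every $J_s$ equals $\mathbb Z/p$. So (1) holds again, with $J$ running over the other tuples up to translation, and with $D_J\subset T^m$.

As before, $H_\varphi$ is good if and only if $\Gamma_m$ is. Since $H_{\mathrm{id}}=S^m\times C$ is conjugate to a subgroup of $T^m$, we conclude that *$H_\varphi$ is good for every admissible $\varphi$.*

### 4.2. Embedding $G$

Let $A\subset G$ be abelian of index $p$, hence normal, and choose $g\in G\setminus A$. Choose characters $\chi_1,\dots,\chi_m:A\to k^\times$, with $m\ge1$, whose kernels intersect trivially. Since $\chi_s(g^p)^{e/p}=1$, there is $z_s\in k^\times$ with $z_s^p=\chi_s(g^p)$.

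Give $\operatorname{Ind}_A^G\chi_s$ the basis $z_s^{-i}g^i\otimes1$, for $i\in\mathbb Z/p$. In this basis $A$ acts diagonally and $g$ acts as $z_s\tau$. The sum of these $m$ representations embeds $G$ in $\Gamma_m$, with $A\subset T^m$ and
$$GS^m=AS^m\rtimes C .$$

### 4.3. Choosing $\varphi$

Put $\Lambda=\mathbb Z[C]$. The character group of $T^m$ is $\Lambda^m$, and the characters trivial on $S^m$ form the submodule
$$(1-\tau)\Lambda^m\cong\mathcal O^m,\qquad \mathcal O=\Lambda/(1+\tau+\dots+\tau^{p-1}).$$
Here $\mathcal O$ is the ring of integers of the $p$-th cyclotomic field. Its only prime above $p$ is $(1-\tau)$, so every ideal containing a power of $p$ is principal.

The characters trivial on $AS^m$ form a submodule $L$ with $e\mathcal O^m\subset L\subset\mathcal O^m$. Each quotient $(L\cap\mathcal O^s)/(L\cap\mathcal O^{s-1})$ is isomorphic to an ideal containing $e$, and so is cyclic. Hence $L$ is generated by $m$ elements. Write them as $(1-\tau)\psi_1,\dots,(1-\tau)\psi_m$ with $\psi_s\in\Lambda^m$.

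Let $\varphi$ be the $C$-equivariant endomorphism of $T^m$ for which $\varphi^*$ sends the $s$-th basis vector of $\Lambda^m$ to $\psi_s$. Then $\varphi^*((1-\tau)\Lambda^m)=L$, so $\varphi^{-1}(S^m)=AS^m$. This group has dimension $m$, so $\varphi$ is admissible.

Thus $GS^m=H_\varphi$ is good. By Lemma 1(b) and (F4), both motives of $BG$ are mixed Tate.

### 4.4. The class of $BG$

Take $E=GL_n$ and work in the Grothendieck ring of varieties, with $\mathbb L=\{\mathbb A^1\}$. Torsors under split tori and projectivized vector bundles are Zariski locally trivial. Hence
$$\{P\}=\{\mathbb P^{p-1}\}^m\{E/\Gamma_m\},\qquad \{E/D\}=(\mathbb L-1)^{n-\dim D}\{E/T^m\}\quad\text{for }D\subset T^m .$$
Since $n-\dim D_J=\dim O_J$, the stratification (1) shows that $\{E/H_\varphi\}$ is the same for all admissible $\varphi$. With $\varphi$ as in §4.3, we get
$$\{E/G\}=(\mathbb L-1)^m\{E/H_\varphi\}=(\mathbb L-1)^m\{E/H_{\mathrm{id}}\}=(\mathbb L-1)^n\{E/T^m\}=\{GL_n\}.$$

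In the Grothendieck ring of stacks, $\{GL_n\}$ is invertible, and $\{\mathcal X\}=\{GL_n\}\{\mathcal Y\}$ for every $GL_n$-torsor $\mathcal X\to\mathcal Y$ [Ek, Prop. 1.1]. Applying this to $GL_n/G\to BG$ gives $\{BG\}=1$. ∎

## Appendix. A direct proof of (F4) for $M^c(BG)$

This variant of the limit argument in [To, §8] can replace the citation of [To, Cor. 8.13].

For $q\in\mathbb Z$, consider the localizing subcategory of $\mathrm{DM}(k;R)$ generated by the compact objects $M(Y)(j)$, with $Y$ smooth and connected and $j\ge q$. Let $f_q$ be the right adjoint of its inclusion, as in Voevodsky's slice filtration. By compactness, $f_q$ is an exact functor that commutes with direct sums. Testing on generators shows that every motive $X$ is the homotopy colimit of the $f_qX$ as $q\to-\infty$.

For a scheme $W$, duality identifies $\operatorname{Hom}(M(Y)(j)[i],M^c(W))$ with the higher Chow group $CH_{j+\dim Y}(Y\times W,\,i-2j;R)$. This vanishes for dimension reasons when $j>\dim W$. Therefore
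$$f_q\big(M^c(W)(a)\big)=0\quad\text{if }\dim W+a<q. \tag{2}$$
In particular, $f_qR(a)$ is $0$ for $a<q$ and $R(a)$ for $a\ge q$. So $f_q$ preserves mixed Tate motives.

Put $M_N=M^c(E_N/G)(-nN)[-2nN]$. Up to shift, the fibre of $M_{N+1}\to M_N$ is $M^c(W)(-n(N+1))$, where
$$W=\big(E_{N+1}\setminus(E_N\times\mathbb A^n)\big)/G,\qquad \dim W\le n(N+1)-(N-n+1).$$
Fix $q\le0$. By (2), for $j\geq q$ the towers $\operatorname{Hom}(M(Y)(j)[i],M_N)$ are constant for $N\ge n-q$. The Milnor sequence of the homotopy limit then gives $f_qM^c(BG)\cong f_qM_{n-q}$, which is mixed Tate if $G$ is good. Taking the homotopy colimit over $q$ shows that $M^c(BG)$ is mixed Tate. ∎
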